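\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\vol}{vol}

\title{Correlation inequalities for arbitrarily many spin sets in Ising models with quenched randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For symmetric random interactions, the quenched local energy of one spin set, or of a pair of spin sets, is known to lie between zero and its value for isolated interactions.
We extend this result to any number of spin sets.
The two known quantities turn out to be a length and an area, and we prove the same bounds for the corresponding volume in every dimension.
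For Gaussian interactions, this is a sharp bound on the averaged determinant of the thermal covariance matrix.
We also bound products of arbitrarily many local energies, sharpen the pair inequality, and disprove an inequality suggested by Okuyama and Ohzeki.
The volume inequality extends to asymmetric distributions.
\end{abstract}

\section{Introduction}

Rigorous knowledge of spin glasses is concentrated on mean-field models~\cite{Guerra,Talagrand} and on the Nishimori line~\cite{Nishimori}.
For ferromagnets, much of the theory in finite dimensions rests on correlation inequalities.
It is therefore natural to look for inequalities that survive frustration.

Several are known.
A counterpart of the first Griffiths inequality holds for symmetric interactions~\cite{CG,CL}.
A counterpart of the second holds on the Nishimori line~\cite{MNC} but not in general~\cite{CUV}.
Kitatani, Nishimori and Aoki~\cite{KNA} compared a symmetric interaction $J_B$ with an isolated one.
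Together with Ref.~\cite{CL}, their result reads
\begin{equation}
0\le \E[J_B\av{\sigma_B}]\le \E[J_B\tanh\beta J_B]. \label{one}
\end{equation}
Asymmetric versions were given in Ref.~\cite{OO1}.
Okuyama and Ohzeki~\cite{OO2} then proved, for two symmetric interactions,
\begin{equation}
0\le \E[J_BJ_C\av{\sigma_B\sigma_C}]\le \E[J_B\tanh\beta J_B]\,\E[J_C\tanh\beta J_C]. \label{two}
\end{equation}

However, their proof is an explicit expansion that grows exponentially with the number of spin sets, and they found numerically that the obvious three-set analogue of Eq.~(\ref{two}) fails.
They asked for a systematic method.
Their subsequent work~\cite{OO3} obtained further two-variable inequalities from the inequality of arithmetic and geometric means.
It noted that this technique applies to more variables, but left open how to extract a meaningful statement.
To our knowledge, no extension of Eq.~(\ref{two}) to all orders is available.

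The purpose of this paper is to give two such extensions, both optimal and both independent of the other interactions.
The first, Theorem~\ref{main1}, has Eqs.~(\ref{one}) and (\ref{two}) as its cases $n=1$ and $n=2$.
Its key ingredient is a change of variables from fields to magnetizations, made for a suitably chosen subset of the spin sets.
The second, Theorem~\ref{main2}, bounds products of any number of one-set and two-set factors.

Section 2 fixes the model and notation.
Section 3 treats symmetric distributions, and Sec.~4 treats asymmetric ones.
Section 5 concludes.

\section{Ising model with quenched randomness and expression of correlation functions}

As in Refs.~\cite{KNA,OO2}, let $V$ be a finite set of sites and
\begin{equation}
H=-\sum_{A\subset V}J_A\sigma_A,\qquad \sigma_A=\prod_{x\in A}\sigma_x .
\end{equation}
The interactions are independent, and some may be nonrandom or zero.
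We write $\av{\cdots}$ for the thermal average at $0<\beta<\infty$ and $\E$ for the configurational average.

Select distinct nonempty sets $B_1,\dots,B_n$, and put $s_i=\sigma_{B_i}$ and $J_i=J_{B_i}$.
We assume $\E|J_i|<\infty$.
The sets may overlap, form loops, or exhaust the interactions of the model.
The remaining interactions are called the \emph{environment}, and nothing is assumed about their distributions.

Fix the environment, and let $\mu$ be the Gibbs distribution of $s=(s_1,\dots,s_n)$ at $J_1=\dots=J_n=0$.
Define
\begin{equation}
F(h)=\log\sum_s\mu(s)e^{h\cdot s},\qquad m_i=\partial_iF,\qquad C_{ij}=\partial_i\partial_jF .
\end{equation}
At $h_i=\beta J_i$ we have $m_i=\av{s_i}$ and $C_{ij}=\av{s_is_j}-\av{s_i}\av{s_j}$.
Inside $\E$, the matrix $C$ is evaluated at this point.
Since $1,s_1,\dots,s_n$ are linearly independent functions of $\sigma$, the matrix $C$ is positive definite.
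Moreover,
\begin{equation}
|m_i|<1,\qquad C_{ii}\le 1-m_i^2, \label{var}
\end{equation}
with equality in the second relation.
We say that the interactions are \emph{isolated} if $\mu$ is uniform, in which case $m_i=\tanh h_i$.

We use the Hadamard--Fischer inequality~\cite{HJ}.
If $Q$ is positive semidefinite and $Q_S$ is its principal submatrix on $S$, then
\begin{equation}
0\le\det Q\le\det Q_S\prod_{i\notin S}Q_{ii}, \label{fischer}
\end{equation}
where $\det Q_\emptyset=1$.

\section{Correlation inequalities for symmetric distribution}

In this section $J_1,\dots,J_n$ are symmetric.
We write $J_i=\epsilon_i|J_i|$ with independent fair signs $\epsilon_i$, and set
\begin{equation}
a_i=\beta|J_i|,\qquad t_i=\tanh a_i .
\end{equation}
The symbol $\E_\epsilon$ denotes the average over these signs alone.

\subsection{Local energy for one and two spin sets as length and area}

Consider the magnetizations that can be reached by varying each interaction between its two values,
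\begin{equation}
M=\{m(h):\ |h_i|\le a_i\ \text{for all } i\}\subset\mathbb{R}^n .
\end{equation}
Because $F$ is strictly convex, $h\mapsto m(h)$ is injective, and
\begin{equation}
\vol M=\int_{|h_i|\le a_i}\det C(h)\,dh . \label{volume}
\end{equation}
We define the \emph{local energy of $n$ spin sets} by
\begin{equation}
\mathcal{E}_n=2^{-n}\,\E\big[\,|J_1\cdots J_n|\,\vol M\,\big].
\end{equation}

For $n=1$, we have $\E_\epsilon[\epsilon_1\av{s_1}]=\frac12[m_1(a_1)-m_1(-a_1)]=\frac12\vol M$.
For $n=2$, let $c(h)$ be the average of $s_1s_2$ at field $h$.
Then $\partial_1c=m_2-cm_1$, so that
\begin{equation}
\partial_1\partial_2c=1-m_1^2-m_2^2-c^2+2cm_1m_2=\det C . \label{mixed}
\end{equation}
The middle expression appears in the Gaussian calculation of Ref.~\cite{OO2}.
Integration over the rectangle gives $\E_\epsilon[\epsilon_1\epsilon_2\av{s_1s_2}]=\frac14\vol M$.
Hence, for all symmetric distributions,
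\begin{equation}
\mathcal{E}_1=\E[J_1\av{s_1}],\qquad \mathcal{E}_2=\E[J_1J_2\av{s_1s_2}]. \label{E12}
\end{equation}

\subsection{Inequalities for local energy for any number of spin sets}

Our first main result is the following.

\begin{theorem}\label{main1}
For every $n$ and every environment,
\begin{equation}
0\le\mathcal{E}_n\le\prod_{i=1}^n\E[J_i\tanh\beta J_i]. \label{mainineq}
\end{equation}
If no $J_i$ vanishes almost surely, the upper bound is attained if and only if the interactions are isolated for almost every environment.
\end{theorem}

By Eq.~(\ref{E12}), the cases $n=1,2$ are exactly Eqs.~(\ref{one}) and (\ref{two}).
Geometrically, the environment can stretch $M$ in some directions, but it cannot increase its volume.
The theorem rests on the next lemma.

\begin{lemma}\label{key}
Let $F$ be a smooth convex function on $\mathbb{R}^n$ whose gradient $m$ and Hessian $C$ satisfy Eq.~(\ref{var}).
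If $I_1,\dots,I_n\subset\mathbb{R}$ are measurable sets of Lebesgue measures $2a_1,\dots,2a_n$, then
\begin{equation}
\int_{I_1\times\dots\times I_n}\det C(h)\,dh\le\prod_{i=1}^n2\tanh a_i . \label{keyineq}
\end{equation}
\end{lemma}

\begin{proof}
Put $u_i=\artanh m_i$ and $\Gamma_{ij}=C_{ij}\cosh u_i\cosh u_j$.
The matrix $\Gamma$ is positive semidefinite, $\Gamma_{ii}\le1$, and
\begin{equation}
\det C=\det\Gamma\,\prod_i\sech^2u_i .
\end{equation}
With $\rho(b)=2\tanh b\,\sech^2b$, we have $\sech^2u=\int_0^\infty\mathbf{1}\{|u|<b\}\rho(b)\,db$.
The left-hand side of Eq.~(\ref{keyineq}) therefore equals $\int_{(0,\infty)^n}G(b)\prod_i\rho(b_i)\,db$, where
\begin{equation}
G(b)=\int_{I_1\times\dots\times I_n}\det\Gamma(h)\prod_i\mathbf{1}\{|u_i(h)|<b_i\}\,dh .
\end{equation}

Fix $b$ and let $S=\{i: b_i<a_i\}$.
For $i\in S$ we drop the constraint $h_i\in I_i$, and for $i\notin S$ we drop the constraint $|u_i|<b_i$.
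Equation~(\ref{fischer}) gives $\det\Gamma\le\det\Gamma_S$.
Thus
\begin{equation}
G(b)\le\int_{\prod_{i\notin S}I_i}dh_{S^c}\int_{\mathbb{R}^S}dh_S\,\det\Gamma_S\prod_{i\in S}\mathbf{1}\{|u_i|<b_i\}. \label{split}
\end{equation}
At fixed $h_{S^c}$, the map $h_S\mapsto u_S$ has Jacobian matrix $(C_{ij}\cosh^2u_i)_{i,j\in S}$, whose determinant is $\det\Gamma_S$.

This map is injective on the open set where $\det\Gamma_S>0$.
Indeed, suppose that $h$ lies in this set, that $v$ is supported on $S$, and that $m_S(h+v)=m_S(h)$.
Then $\int_0^1v\cdot C(h+rv)v\,dr=0$.
The integrand is continuous and nonnegative, so $v\cdot C(h)v=0$, which forces $v=0$.

Changing variables from $h_S$ to $u_S$, we find that the inner integral in Eq.~(\ref{split}) is at most $\prod_{i\in S}2b_i$.
Consequently
\begin{equation}
G(b)\le\prod_i2\min(a_i,b_i). \label{Gbound}
\end{equation}
Finally, $\int_0^\infty2\min(a,b)\rho(b)\,db=\int_{-a}^a\sech^2u\,du=2\tanh a$.
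\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Equation~(\ref{volume}) and Lemma~\ref{key} give $0\le2^{-n}\vol M\le\prod_it_i$.
Multiplying by $|J_1\cdots J_n|$ and averaging, we obtain Eq.~(\ref{mainineq}).
Isolated interactions give $M=\prod_i[-t_i,t_i]$, and hence equality.

Conversely, suppose that $\vol M=\prod_i2t_i$ with all $a_i>0$.
Then Eq.~(\ref{Gbound}) is an equality for almost every $b$.
Take all $b_i>a_i$ and let $b_i\downarrow a_i$.
Since $\det\Gamma\le1$, continuity shows that $\det\Gamma=1$ and $|u_i|\le a_i$ throughout the box $\prod_i[-a_i,a_i]$.

The eigenvalues of $\Gamma$ then have arithmetic and geometric means equal to one, so $\Gamma$ is the identity.
This means $\partial_ju_i=\delta_{ij}$, so $u_i-h_i$ is constant, and $|u_i|\le a_i$ forces the constant to vanish.
Thus $\sum_s\mu(s)e^{h\cdot s}=\prod_i\cosh h_i$ on the box.
By linear independence of the exponentials, $\mu$ is uniform.
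\end{proof}

For Gaussian interactions, $\mathcal{E}_n$ is an ordinary quenched correlation function at every order.

\begin{corollary}\label{gauss}
Let $J_i$ be centered Gaussian with variance $\Lambda_i^2>0$, and put $q_i=\E[\sech^2\beta J_i]$.
Then
\begin{equation}
\E\Big[\det\big(\av{s_is_j}-\av{s_i}\av{s_j}\big)_{i,j=1}^n\Big]\le\prod_{i=1}^nq_i . \label{det}
\end{equation}
If $N_\theta$ is the number of eigenvalues of $C$ that are at least $\theta>0$, then for every $k\ge1$,
\begin{equation}
\E\binom{N_\theta}{k}\le\frac1{k!}\Big(\frac1\theta\sum_iq_i\Big)^k,\qquad q_i\le\frac{\sqrt{2/\pi}}{\beta\Lambda_i}. \label{count}
\end{equation}
\end{corollary}

\begin{proof}
The Gaussian density $P_i$ satisfies $\frac12\E[|J_i|\mathbf{1}\{|J_i|\ge|x|\}]=\Lambda_i^2P_i(x)$.
Inserting Eq.~(\ref{volume}) into the definition of $\mathcal{E}_n$ gives $\mathcal{E}_n=\E[\det C]\prod_i\beta\Lambda_i^2$.
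Integration by parts gives $\E[J_i\tanh\beta J_i]=\beta\Lambda_i^2q_i$, and Eq.~(\ref{det}) follows.

The same bound applies to each $C_S$, since the other interactions can be moved into the environment.
The $k$th elementary symmetric function of the eigenvalues is $\sum_{|S|=k}\det C_S$, and it is at least $\theta^k\binom{N_\theta}{k}$.
Averaging proves the first part of Eq.~(\ref{count}).
The second part follows from $q_i\le P_i(0)\int\sech^2\beta x\,dx$.
\end{proof}

The case $n=1$ of Eq.~(\ref{det}) is in Ref.~\cite{OO1}, and the case $n=2$ is in Ref.~\cite{OO2}.
The general case does not follow by averaging $\det C\le\prod_i(1-m_i^2)$.
If the environment locks all $s_i$ together, the average of this product is of order $\beta^{-1}$ at low temperature, whereas $\prod_iq_i$ is of order $\beta^{-n}$.

Equation~(\ref{count}) says that $k$ independent thermally active modes among $n$ given interactions have probability $O(\beta^{-k})$, uniformly in the environment.
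It is analogous to the Minami estimate for random Schr\"odinger operators and its higher-order versions~\cite{Minami,GV}, which also bound an averaged determinant.

Lemma~\ref{key} does not use the Ising structure.
It applies to any nonconstant classical observables with $|s_i|\le1$.
It also applies to $F=\log\operatorname{Tr}e^{-\beta H_0+h\cdot s}$ in finite dimension, for nonscalar self-adjoint $s_i$ of norm at most one.
In that case $C$ is the Duhamel covariance, which is positive semidefinite and has diagonal entries at most the ordinary variances~\cite{DLS}.
Thus Eqs.~(\ref{mainineq}) and (\ref{det}) hold for these models as well, with $\det C$ on the left of Eq.~(\ref{det}).

\subsection{Sharper inequality for a pair of spin sets}

There is also a discrete determinant that is bounded in every sample.
Let $\av{\cdots}^{(j)}$ be the thermal average after the sign of $J_j$ is reversed, and put
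\begin{equation}
R_{ij}=\frac{\epsilon_j}{2}\big(\av{s_i}-\av{s_i}^{(j)}\big).
\end{equation}

\begin{theorem}\label{flip}
For every realization of the interactions and every $S\subset\{1,\dots,n\}$,
\begin{equation}
0\le\det R\le\det R_S\prod_{i\notin S}t_i . \label{Rineq}
\end{equation}
For $n=2$, we have $\E[|J_1J_2|\det R]=\E[J_1J_2\av{s_1s_2}]$, and therefore
\begin{equation}
\E[J_1J_2\av{s_1s_2}]\le\E[J_1\av{s_1}\,J_2\tanh\beta J_2]. \label{sharper}
\end{equation}
\end{theorem}

The right-hand side of Eq.~(\ref{sharper}) is at most that of Eq.~(\ref{two}), as is seen by applying Eq.~(\ref{one}) at fixed $J_2$.

\begin{proof}
Reversing $J_j$ multiplies the Gibbs weight by $\cosh2h_j-s_j\sinh2h_j$.
This gives
\begin{equation}
R_{ij}=C_{ij}d_j,\qquad d_j=\frac{\sinh2a_j}{2(\cosh2h_j-m_j\sinh2h_j)}\ge0 .
\end{equation}
Also $m_j=\tanh(v+h_j)$ for some $v$ independent of $h_j$, so that
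\begin{equation}
R_{jj}=\frac{\sinh2a_j}{\cosh2v+\cosh2a_j}\le t_j .
\end{equation}
Equation~(\ref{Rineq}) now follows from Eq.~(\ref{fischer}) applied to $C$.

Let $n=2$.
When only $h_j$ varies, the Gibbs measure is a mixture of its two conditional measures given $s_j=\pm1$, which do not change.
Hence $m$ maps each side of the rectangle to a straight segment.
Write the four vertices as $X_0+\epsilon_1X_1+\epsilon_2X_2+\epsilon_1\epsilon_2X_3$ with $X_l\in\mathbb{R}^2$.
By Green's theorem, $\vol M$ is the signed area of this quadrilateral, namely $4\det(X_1,X_2)$.

The columns of $R$ are $X_1+\epsilon_2X_3$ and $X_2+\epsilon_1X_3$, so $\E_\epsilon\det R=\det(X_1,X_2)=\frac14\vol M$.
With Eq.~(\ref{E12}), this proves the identity.
Equation~(\ref{sharper}) follows from $\det R\le t_2R_{11}$ and $\E_\epsilon R_{11}=\E_\epsilon[\epsilon_1\av{s_1}]$.
\end{proof}

For $n\ge3$ the faces of $M$ are curved in general, so this argument does not replace Lemma~\ref{key}.

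\subsection{Another generalization: products of local energies}

Let $\tau_i=\epsilon_is_i$, which equals $+1$ when the $i$th interaction is satisfied.
For isolated interactions, $\tau$ has the distribution
\begin{equation}
\nu(\tau)=\prod_i\frac{1+t_i\tau_i}{2}.
\end{equation}
Our second main result involves only a single thermal average.

\begin{theorem}\label{main2}
Partition $\{1,\dots,n\}$ into blocks $b$ of one or two elements, and put $\tau_b=\prod_{i\in b}\tau_i$ and $t_b=\prod_{i\in b}t_i$.
For all $\lambda_b\in[0,1]$, all magnitudes $|J_i|$ and every environment,
\begin{equation}
\E_\epsilon\av{\prod_b(1+\lambda_b\tau_b)}\le\prod_b(1+\lambda_bt_b). \label{product}
\end{equation}
Equality holds for isolated interactions.
\end{theorem}

A single block gives the upper bounds in Eqs.~(\ref{one}) and (\ref{two}).

To prove the theorem, we define for each probability distribution $\alpha$ on $\{\pm1\}^n$
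\begin{equation}
Z_\alpha(\epsilon)=\sum_s\mu(s)\,\alpha(\epsilon_1s_1,\dots,\epsilon_ns_n).
\end{equation}
If $f\ge0$ has mean $\nu(f)>0$ and $\nu_f=f\nu/\nu(f)$, then
\begin{equation}
\av{f(\tau)}=\nu(f)\,Z_{\nu_f}(\epsilon)/Z_\nu(\epsilon). \label{ratio}
\end{equation}
This expression is continuous in $\mu$, so we may assume $\mu>0$ everywhere.

Let $T_S\alpha$ be the distribution obtained from $\alpha$ by replacing the coordinates in $S$ with independent fair signs.
Let $\succeq$ be the smallest relation with the following two properties.
\begin{enumerate}
\item[(i)] $\alpha\succeq T_S\alpha$ for all $\alpha$ and $S$, including $S=\emptyset$.
\item[(ii)] The relation is preserved under mixtures of either argument, the other being fixed.
\end{enumerate}
In the terminology of Ref.~\cite{AH}, it is the bi-convex hull of the pairs in (i).

\begin{lemma}\label{order}
If $\alpha\succeq\gamma$, then $\E_\epsilon[Z_\alpha/Z_\gamma]\le1$ for every $\mu>0$.
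If also $\alpha'\succeq\gamma'$ on a disjoint set of coordinates, then $\alpha\otimes\alpha'\succeq\gamma\otimes\gamma'$.
\end{lemma}

\begin{proof}
The function $Z_{T_S\alpha}$ is the average of $Z_\alpha$ over the signs $\epsilon_i$ with $i\in S$.
Hence $\E_\epsilon[Z_\alpha/Z_{T_S\alpha}]=1$.
The ratio $Z_\alpha/Z_\gamma$ is linear in $\alpha$ and convex in $\gamma$, so the bound is preserved by (ii).

For the second claim, a product of two pairs of type (i) is again of type (i).
Fix $(\alpha',\gamma')$ of type (i).
The pairs $(\alpha,\gamma)$ satisfying $\alpha\otimes\alpha'\succeq\gamma\otimes\gamma'$ obey (i) and (ii), and hence include every pair with $\alpha\succeq\gamma$.
Now fix such a pair and repeat the argument in the second factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\nu_b$ be the marginal of $\nu$ on a block, and let $\nu_b^+$ be $\nu_b$ conditioned on $\tau_b=1$.
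For $b=\{i\}$, we have $\nu_b=t_i\nu_b^++(1-t_i)T_{\{i\}}\nu_b^+$.
For $b=\{i,j\}$ with $t_i+t_j>0$, we have
\begin{equation}
\nu_b=t_it_j\,\nu_b^++\frac{t_i(1-t_j^2)}{t_i+t_j}\,T_{\{j\}}\nu_b^++\frac{t_j(1-t_i^2)}{t_i+t_j}\,T_{\{i\}}\nu_b^+ . \label{pairmix}
\end{equation}
To check this, note that the three coefficients are nonnegative and sum to one.
Under $\nu_b^+$, the variables $\tau_i$ and $\tau_j$ coincide and have mean $(t_i+t_j)/(1+t_it_j)$.
Both sides therefore give the means $t_i$, $t_j$ and $t_it_j$ to $\tau_i$, $\tau_j$ and $\tau_i\tau_j$.
If $t_i=t_j=0$, then $\nu_b=T_{\{i\}}\nu_b^+$.

In all cases, $\nu_b^+\succeq\nu_b$.
The distribution proportional to $(1+\lambda_b\tau_b)\nu_b$ is a mixture of $\nu_b$ and $\nu_b^+$, so it is also $\succeq\nu_b$.
For $f=\prod_b(1+\lambda_b\tau_b)$, Lemma~\ref{order} then gives $\nu_f\succeq\nu$ and $\E_\epsilon[Z_{\nu_f}/Z_\nu]\le1$.
Equation~(\ref{ratio}) completes the proof.
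\end{proof}

When all blocks are singletons and all $\lambda_b=1$, the required estimate on $\E_\epsilon[\mu(\epsilon)/Z_\nu(\epsilon)]$ can also be read from the maximum-diversity theorem of Leinster and Meckes~\cite{LM}.

Taking singletons with $\lambda_i=\tanh(\lambda|J_i|)$, we obtain a bound on the whole generating function of the energy.

\begin{corollary}
For every $\lambda\ge0$,
\begin{equation}
\E\av{\exp\Big(\lambda\sum_iJ_is_i\Big)}\le\prod_i\E\left[\frac{\cosh((\beta+\lambda)J_i)}{\cosh\beta J_i}\right].
\end{equation}
In particular, let $J_i=\pm J$ and $p=(1+\tanh\beta J)/2$.
For $p\le x<1$, the quenched probability that at least $xn$ of the $n$ interactions are satisfied is at most
\begin{equation}
\exp\left[-n\Big(x\log\frac xp+(1-x)\log\frac{1-x}{1-p}\Big)\right].
\end{equation}
\end{corollary}

The second statement follows from the first by Chernoff's bound.

\subsection{Inequality for Fortuin--Kasteleyn bonds}

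Lemma~\ref{order} also controls the Fortuin--Kasteleyn (FK) representation~\cite{Newman,GNS}.
Given the spins, each satisfied interaction is independently declared open, $\omega_i=1$, with probability $1-e^{-2a_i}=2t_i/(1+t_i)$.
All others are closed.
For isolated interactions, $\omega$ has the product distribution $\pi_t$ with $\pi_t(\omega_i=1)=t_i$.

We define \emph{threshold events} recursively.
Each event $\{\omega_i=1\}$ is a threshold event.
If $U_1,\dots,U_r$ are threshold events on disjoint sets of indices and $1\le k\le r$, then the event that at least $k$ of them occur is also one.
Examples are $\{\sum_i\omega_i\ge k\}$ and the existence of an open path between the terminals of a series-parallel network.

\begin{theorem}\label{fk}
For every threshold event $U$ and every environment,
\begin{equation}
\E_\epsilon\big[\mathrm{Prob}(\omega\in U)\big]\le\pi_t(U).
\end{equation}
In particular, the quenched number of open bonds is stochastically dominated by a sum of independent Bernoulli variables with means $\E[\tanh\beta|J_i|]$.
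\end{theorem}

The proof is in the Appendix.
The standard domination at fixed disorder~\cite{Newman} holds for all increasing events, but with the larger parameter $2t_i/(1+t_i)$.
The parameter $t_i$ is optimal, because isolated interactions give equality.

\subsection{Possible and impossible inequalities}

Take $B_i=\{i\}$ and $J_i=\pm J$, and put $a=\beta J$.
Couple all pairs of these $n$ spins ferromagnetically with strength $K$.
As $K\to\infty$, the spins lock and $\av{s_i}\to\tanh(a\sum_j\epsilon_j)$.
The strict inequalities found below in this limit persist for large finite $K$.

For odd $n$ and small $a$,
\begin{equation}
\E_\epsilon\av{\tau_1\cdots\tau_n}\to\E_\epsilon\Big[\epsilon_1\cdots\epsilon_n\tanh\Big(a\sum_j\epsilon_j\Big)\Big]=a^n\tanh^{(n)}(0)+O(a^{n+2}).
\end{equation}
The derivative equals $-2$ for $n=3$ and $16$ for $n=5$.
Adding uncoupled spins only multiplies the average by powers of $\tanh a$.
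Thus, for the literal product $\E[J_1\cdots J_n\av{s_1\cdots s_n}]$, the lower bound of Eq.~(\ref{two}) fails for every $n\ge3$, and the upper bound fails for every $n\ge5$.
We do not decide the upper bound for $n=3,4$, for which Ref.~\cite{OO2} reports a numerical failure at $n=3$.

On numerical evidence, Ref.~\cite{OO2} also suggested that
\begin{equation}
\E[J_1J_2\av{s_1}\av{s_2}]\le\E[J_1\tanh\beta J_1]\,\E[J_2\tanh\beta J_2].
\end{equation}
This is false.
In the example with $n=2$, the left-hand side tends to $\frac12J^2\tanh^22a$.
This exceeds $J^2\tanh^2a$ whenever $0<\tanh^2a<\sqrt2-1$.

It is natural to ask whether Theorem~\ref{fk} holds for all increasing events.
We have neither a proof nor a counterexample.

\section{Correlation inequalities for asymmetric distribution}

Since the sets $I_i$ in Lemma~\ref{key} are arbitrary, no symmetry is needed.
For a measurable function $w\ge0$, let $\ell_w(y)$ be the Lebesgue measure of $\{w>y\}$, and put
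\begin{equation}
\Theta[w]=\int_0^\infty2\tanh\frac{\beta\ell_w(y)}2\,dy .
\end{equation}
This equals $\beta\int w^*(x)\sech^2\beta x\,dx$, where $w^*$ is the symmetric decreasing rearrangement of $w$.
With $\bar J_i=\E J_i$, define
\begin{equation}
W_i(x)=\E\big[(J_i-\bar J_i)\mathbf{1}\{J_i>x\}\big]\ge0 .
\end{equation}
Up to normalization, this is the zero-bias density of Ref.~\cite{GR}.

\begin{theorem}\label{asym}
For every environment and all measurable $w_1,\dots,w_n\ge0$,
\begin{equation}
\beta^n\int\det C(\beta x)\prod_iw_i(x_i)\,dx\le\prod_i\Theta[w_i]. \label{weights}
\end{equation}
In particular, if the $J_i$ have densities $P_i$, then $\E[\det C]\le\prod_i\beta^{-1}\Theta[P_i]$.
For arbitrary distributions with finite means,
\begin{equation}
0\le\E\big[(J_1-\bar J_1)(J_2-\bar J_2)\av{s_1s_2}\big]\le\Theta[W_1]\,\Theta[W_2]. \label{asympair}
\end{equation}
\end{theorem}

\begin{proof}
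Write $w_i(x)=\int_0^\infty\mathbf{1}\{w_i(x)>y_i\}\,dy_i$ and apply Lemma~\ref{key} to $I_i=\beta\{w_i>y_i\}$.
Integration over $y$ gives Eq.~(\ref{weights}).
The choice $w_i=P_i$ gives the bound on $\E[\det C]$.

For Eq.~(\ref{asympair}), take $n=2$ and put $\chi_i(x)=\mathbf{1}\{J_i>x\}-\mathbf{1}\{0>x\}$.
By Eq.~(\ref{mixed}),
\begin{multline}
c(\beta J_1,\beta J_2)-c(\beta J_1,0)-c(0,\beta J_2)+c(0,0)\\
=\beta^2\int\det C(\beta x)\,\chi_1(x_1)\chi_2(x_2)\,dx .
\end{multline}
Multiply by $(J_1-\bar J_1)(J_2-\bar J_2)$ and average over $J_1$ and $J_2$.
The last three terms on the left vanish by independence.
Fubini's theorem applies because $\int\det C\,dh\le4$, and the right-hand side becomes $\beta^2\int\det C(\beta x)W_1(x_1)W_2(x_2)\,dx$.
This is nonnegative and is bounded by Eq.~(\ref{weights}).
\end{proof}

For a symmetric distribution, $\Theta[W_i]=\E[J_i\tanh\beta J_i]$, so Eq.~(\ref{asympair}) reduces to Eq.~(\ref{two}).
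If $J_i=J>0$ with probability $p$ and $J_i=-J$ otherwise, then $\Theta[W_i]=4p(1-p)J\tanh\beta J$.
For Gaussian interactions with arbitrary means, Corollary~\ref{gauss} remains valid with $q_i$ computed from the centered distribution.

\section{Conclusions}

We have shown that the inequalities of Refs.~\cite{CL,KNA,OO2} are the first two cases of a volume inequality that holds for every number of spin sets.
Isolated interactions are its only maximizers.
The quantity that extends to higher orders is a determinant of correlation functions, which agrees with the plain product after averaging when $n\le2$.
This also gives the sharper pair bound (\ref{sharper}) and the asymmetric bound (\ref{asympair}).

A second method, based on convexity, bounds products of arbitrarily many local energies and the probabilities of threshold events in the FK representation.
Its extension to all increasing events remains open.
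Such an extension would dominate the quenched FK measure by independent percolation with parameters $\E[\tanh\beta|J_i|]$.

\appendix
\section{Proof of Theorem~\ref{fk}}

By continuity we may assume that all $t_i>0$.
We may also move every interaction not involved in $U$ into the environment.
Consider the joint distribution of $(\tau,\omega)$ for isolated interactions.
Let $\alpha_U$ and $\gamma_U$ be the distributions of $\tau$, on the indices of $U$, conditioned on $U$ and on its complement, respectively.
We show by induction on the construction of $U$ that
\begin{equation}
\alpha_U\succeq\gamma_U . \label{claim}
\end{equation}

For $U=\{\omega_i=1\}$, the distribution $\alpha_U$ is concentrated at $+1$ and $\gamma_U$ is uniform.
Thus Eq.~(\ref{claim}) is property (i).

Next, let $U$ be built from $U_1,\dots,U_r$, and suppose that $\alpha_l\succeq\gamma_l$ for each $U_l$.
Put $z_l=\pi_t(U_l)/\pi_t(U_l^c)$.
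For $L\subset\{1,\dots,r\}$ and $0\le j\le|L|$, the distribution of $\tau$ given that exactly $j$ of the events $U_l$ with $l\in L$ occur is
\begin{equation}
\kappa_j^L\propto\sum_{I\subset L,\ |I|=j}\Big(\prod_{l\in I}z_l\Big)\bigotimes_{l\in I}\alpha_l\otimes\bigotimes_{l\in L\setminus I}\gamma_l .
\end{equation}
We claim that $\kappa_j^L\succeq\kappa_{j'}^L$ whenever $j\ge j'$, and we use a second induction on $|L|$.
The case $j=j'$, which includes $L=\emptyset$, is property (i).

Let $j>j'$.
Every set $I$ of size $j'$ omits exactly $|L|-j'>0$ elements of $L$.
Hence $\kappa_{j'}^L$ is a mixture, over $l\in L$, of the distributions $\gamma_l\otimes\kappa_{j'}^{L\setminus\{l\}}$.
For each fixed $l$, the distribution $\kappa_j^L$ is a mixture of
\begin{equation}
\alpha_l\otimes\kappa_{j-1}^{L\setminus\{l\}}\qquad\text{and}\qquad\gamma_l\otimes\kappa_j^{L\setminus\{l\}},
\end{equation}
where the second term is absent if $j=|L|$.
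By the induction hypotheses and Lemma~\ref{order}, both are $\succeq\gamma_l\otimes\kappa_{j'}^{L\setminus\{l\}}$.
Applying (ii) to the first argument and then to the second proves the claim.

For $L=\{1,\dots,r\}$, the distribution $\alpha_U$ is a mixture of the $\kappa_j^L$ with $j\ge k$, and $\gamma_U$ is a mixture of those with $j<k$.
Property (ii) therefore gives Eq.~(\ref{claim}).

Finally, $\nu$ is a mixture of $\alpha_U$ and $\gamma_U$, so $\alpha_U\succeq\nu$.
For $f(\tau)=\mathrm{Prob}(\omega\in U\mid\tau)$, we have $\nu_f=\alpha_U$ and $\nu(f)=\pi_t(U)$.
Equation~(\ref{ratio}) and Lemma~\ref{order} give the stated inequality.
Since $\pi_t(U)$ is affine in each $t_i$, averaging over the independent magnitudes replaces $t_i$ by $\E[\tanh\beta|J_i|]$.
\qed

\end{document}
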